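\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newcommand{\ceil}[1]{\left \lceil #1 \right \rceil}
\newcommand{\floor}[1]{\left \lfloor #1 \right \rfloor}
\newcommand{\capt}{\mathrm{capt}}
\newcommand{\prob}[1]{\mathrm{Pr}\left [ #1 \right ]}
\newcommand{\expect}[1]{\mathbb{E} \left [ #1 \right ]}
\newcommand{\eps}{\varepsilon}
\newcommand{\given}{\, \vert \,}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Meyniel's conjecture for polynomial expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyniel's conjecture asserts that $O(\sqrt n)$ cops can capture a robber on every connected graph of order $n$. We prove the conjecture for all graphs in which small sets of vertices expand by a factor of $n^{\eps}$, where $\eps>0$ is any constant. With no assumption on expansion, we prove that $O(\sqrt n\,(\ln\ln n)^2)$ cops suffice on every graph of bounded diameter. In both cases the capture time is polylogarithmic. The proof shows that a robber who evades a random team of cops must reveal information about their random choices, and that the effectiveness of a second team grows exponentially with this information.
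\end{abstract}

\maketitle

\section{Introduction}

The central problem in the game of Cops and Robbers (the rules and our notation are given in Section~\ref{defs}) is to bound the \emph{cop number} $c(G)$ of a connected graph $G$ in terms of its order $n$. Meyniel's conjecture, recorded in~\cite{frankl}, states that $c(G)=O(\sqrt n)$. Incidence graphs of projective planes show that this would be best possible. We refer to~\cite{book} for the history of the problem.

For many years the best general bound was $n2^{-(1+o(1))\sqrt{\lg n}}$; see~\cite{fkl,lp,ss}. Very recently, Erde~\cite{erde} proved that $c(G)=O(n^{3/4}\ln n)$, and he reports that Geneson independently obtained essentially the same bound. Erde also proved that a graph of diameter $D$ and maximum degree $\Delta$ satisfies $c(G)=O(D\sqrt n\,\ln n\ln(\Delta+1))$. This improved earlier results on graphs of bounded diameter~\cite{hkm,lp} and on expanders~\cite{bhms}. For graphs of bounded diameter, his bound has order $\sqrt n\,\ln^2n$.

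The conjecture itself is known only for rather special classes. These include graphs of diameter two and bipartite graphs of diameter three~\cite{lp}, abelian Cayley graphs~\cite{bradshaw}, binomial random graphs~\cite{pw1}, and random regular graphs~\cite{pw2}. A basic obstacle is the coupon-collector phenomenon, which also governs the capture time of the hypercube~\cite{bgkp}. If each of $C\sqrt n$ independent random cops blocks any given escape route with probability $n^{-1/2}$, then about an $e^{-C}$ fraction of the routes remain open, and the robber needs only one. Thus, a union bound over the routes costs a logarithmic factor.

We overcome this obstacle for a large class of graphs. For $0<\eps\le 1/2$, call a connected graph of order $n$ an \emph{$n^{\eps}$-expander} if every set $A$ of vertices satisfies
$$|N[A]|\ge\min\{n^{\eps}|A|,\ \eps n\}.$$
Nothing is assumed about regularity, girth or symmetry, and the rate of expansion may be far smaller than the degrees. Our main result is that these graphs satisfy Meyniel's conjecture.

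\begin{theorem}\label{thm:expander}
For every $0<\eps\le 1/2$ there is a constant $C_\eps$ such that every $n^{\eps}$-expander $G$ of order $n$ satisfies
$$c(G)\le C_\eps\sqrt n.$$
\end{theorem}

The order of magnitude cannot be improved for small $\eps$. Indeed, the incidence graph of a projective plane of large order $q$ is an $n^{1/10}$-expander with $n=2(q^2+q+1)$, and its cop number is at least $q+1$ by~\cite{af}. The hypothesis of Theorem~\ref{thm:expander} is preserved when edges are added. Hence, the conjecture holds for every graph with a sufficiently pseudorandom spanning subgraph, and for an arbitrary graph to which about $n^{1+\eps}$ random edges have been added; see Corollary~\ref{cor:examples}.

Without any expansion, we reduce the factor $\ln^2n$ in the bound for graphs of bounded diameter to $(\ln\ln n)^2$.

\begin{theorem}\label{thm:radius}
Every connected graph $G$ of order $n\ge3$ and radius $r$ satisfies
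$$c(G)=O\left(r^2\sqrt n\,(\ln\ln n)^2\right).$$
\end{theorem}

Both theorems are special cases of the next one, which also bounds the length of the game. For $1\le\kappa\le n$ and $0<\eta\le1$, we say that a graph of order $n$ is \emph{$(\kappa,\eta)$-spreading} if $|N[A]|\ge\eta n$ for every set $A$ of at least $n/\kappa$ vertices.

\begin{theorem}\label{thm:main}
Let $G$ be a connected $(\kappa,\eta)$-spreading graph of order $n\ge3$ and radius $r$. There is an integer
$$k=O\left(\frac{r^2}{\eta}\,\sqrt n\,\ln^2\left(2+\frac{\ln n}{1+\ln\kappa}\right)\right)$$
such that $c(G)\le k$ and $\capt_k(G)=O\left(r^2\ln n\,(\ln\ln n)^2\right)$. The implied constants are absolute.
\end{theorem}

In Section~\ref{strategy} we describe a random strategy, played by teams of geometrically decreasing size, and suppose that the robber survives it. We then estimate the probability that one further cop from a given team, unseen by the robber, would capture him. The upper bound, proved in Section~\ref{up}, says that this probability can be large only if the robber's moves carry much information about the team's recent random choices. The lower bound, proved in Section~\ref{lower}, says that $x$ units of such information raise the success probability for the \emph{next} team from $n^{-1/2}$ to $e^{x/2}n^{-1/2}$, up to a constant factor. Curiously, the cop obtains this gain by ignoring the most recent choices of the other cops. The information therefore grows from team to team, until it exceeds the entropy of a vertex.

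Two ingredients come from earlier work. Letting a cop walk backwards along a random prediction of the robber's path, and averaging his loss of information over the meeting times, is the key idea of Erde~\cite{erde}; our Lemma~\ref{lem:back} is a form of his one-step estimate. Teams of decreasing size, each profiting from the restrictions imposed by the earlier ones, were used for random graphs by Pra{\l}at and Wormald~\cite{pw1}, and a related iteration appears in~\cite{hkm}. The new ingredient is the feedback between Lemmas~\ref{lem:upper} and~\ref{lem:lower}, which takes the place of the union bound.

\subsection{Definitions and notation}\label{defs}
All graphs are finite and undirected. For a set $A$ of vertices, $N[A]$ consists of $A$ and all vertices with a neighbour in $A$. The \emph{radius} of a connected graph is the least $r$ for which some vertex, called \emph{central}, is within distance $r$ of every vertex.

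The game, which originates in~\cite{af,nw,q}, is played with perfect information. In round $0$ the cops choose their vertices, and then the robber chooses his. In each later round every cop \emph{moves}, meaning that he stays still or steps to a neighbour, and then the robber moves. Several cops may share a vertex. The robber is \emph{captured} as soon as he shares a vertex with a cop. The cop number $c(G)$ is the least number of cops who can force a capture. For $k\ge c(G)$, the \emph{capture time} $\capt_k(G)$, introduced in~\cite{bghk}, is the least $t$ such that $k$ cops can force a capture by the end of round $t$. A player's position \emph{at time $t$} is his position at the end of round $t$, and $R_t$ denotes that of the robber. If a cop is at $R_{t-1}$ or at $R_t$ at time $t$, then the robber has been captured by the end of round $t$.

We write $\lg$ and $\ln$ for the binary and natural logarithms. All random variables below take finitely many values, and $H(X\given F)$ denotes conditional entropy, measured with natural logarithms; see~\cite{ct} for its basic properties. A \emph{measure} is a nonnegative function on $V(G)$ whose sum is at most $1$. We regard measures as row vectors, on which transition matrices act from the right.

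\section{A random strategy}\label{strategy}

Until the proof of Theorem~\ref{thm:main} is complete, we fix a graph $G$ as in that theorem and a central vertex $o$. Let
$$\sigma=1+\ceil{\lg\frac{\ln n}{\max\{1,\ln\kappa\}}},\qquad S=1+\ceil{\lg\ln n},\qquad M=\ceil{\ln n},$$
and note that $1\le\sigma\le S$. Further, let
$$\ell_s=r(s+2),\qquad w=\ell_S,\qquad L=\ceil{8w^2\ln n},\qquad \cT=\{w+1,w+2,\ldots,w+L\}.$$
For $1\le i\le M$ and $\sigma\le s\le S$, define
\begin{equation}\label{eq:K}
K_{i,s}=\ceil{12e^{15}\,\eta^{-1}\,2^{\sigma-s-i}\,\ell_s\sqrt n}.
\end{equation}

All cops begin at $o$, and from there they make \emph{sorties}. For every $i$ and $s$ as above and every $T\in\cT$, there are $K_{i,s}$ sorties of \emph{type} $(i,s,T)$, and we say that they belong to \emph{team} $i$. Such a sortie is \emph{launched} at time $T-\ell_s$ by a cop standing at $o$. He attempts to capture the robber in round $T$, and afterwards returns to $o$ along a fixed shortest path. Since $r\le\ell_s$, he is back in time for a sortie of type $(i,s,T+2\ell_s)$. Hence, all sorties can be made, on a fixed schedule, by
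\begin{equation}\label{eq:k}
k=\sum_{i=1}^M\sum_{s=\sigma}^S2\ell_sK_{i,s}
\le\frac{24e^{15}\sqrt n}{\eta}\sum_{s\ge\sigma}2^{\sigma-s}\ell_s^2+2MSw
=O\left(\frac{r^2\sigma^2\sqrt n}{\eta}\right)
\end{equation}
cops. This is the number claimed in Theorem~\ref{thm:main}.

Each sortie follows a \emph{plan}. We define plans by induction on $i$. A plan of type $(i,s,T)$ is a deterministic rule which, for each $t$ with $T-\ell_s\le t<T$, prescribes the cop's move in round $t+1$ as a function of
\begin{enumerate}[(i)]
\item the robber's positions $R_0,R_1,\ldots,R_t$, and
\item the plans of all sorties of teams $1,\ldots,i-1$ that are launched at times at most $t$.
\end{enumerate}
There are finitely many plans of each type. Given the robber's walk and the plans of teams $1,\ldots,i-1$, we say that a plan of type $(i,s,T)$ \emph{hits} if it places the cop in $\{R_{T-1},R_T\}$ at time $T$. This makes sense whether or not any cop actually follows the plan.

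\medskip
\noindent\textbf{Standing assumption.} We suppose, for a contradiction, that $k$ cops starting at $o$ cannot force a capture by the end of round $w+L$.
\medskip

The game truncated at this round is finite, so the robber has a deterministic strategy with which he survives it against every play of the cops. Fix such a strategy, and set $R_t=R_{w+L}$ for $t>w+L$.

Let $\pi=(\pi_{i,s,T})$ consist of one probability distribution on the plans of each type. Choose the plans of all sorties independently, according to the distributions for their types, and play the game against the robber's fixed strategy. The walk $(R_t)$ is now random, and it has two properties.
\begin{enumerate}[(P1)]
\item None of the chosen plans hits.
\item The vertex $R_0$ is fixed, and for $t\ge0$ the vertices $R_0,\ldots,R_{t+1}$ are determined by the plans launched at times at most $t$.
\end{enumerate}

For a fixed plan $f$, let $\phi_\pi(f)$ be the probability that $f$ hits in this random game. We may think of $f$ as being followed by an additional cop whom the robber cannot see. We would like the real cops to use only those plans which are best for such an invisible cop.

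\begin{lemma}\label{lem:fixed}
There is a choice of $\pi$ for which each $\pi_{i,s,T}$ is supported on plans that maximize $\phi_\pi$ among all plans of type $(i,s,T)$.
\end{lemma}
\begin{proof}
The possible $\pi$ form a finite product of simplices, and each $\phi_\pi(f)$ is a polynomial in the entries of $\pi$. Associate with $\pi$ the set of all $\pi'$ whose components are supported on maximizers of $\phi_\pi$. This set is nonempty and convex, and by continuity the correspondence has a closed graph. Kakutani's theorem~\cite{kakutani} states that such a correspondence, on a nonempty compact convex subset of Euclidean space, has a fixed point.
\end{proof}

We fix this $\pi$. Let $p_{i,s,T}$ be the maximum of $\phi_\pi$ over the plans of type $(i,s,T)$, and let
$$p_{i,s}=\frac1L\sum_{T\in\cT}p_{i,s,T}.$$
The next two sections bound $p_{i,s}$ from above and below in terms of the following entropies.

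For $1\le i\le M+1$, $t\ge0$ and any integer $v$, let $F_i(t,v)$ be the random variable which records $R_0,\ldots,R_t$ together with the plans of all sorties of teams $1,\ldots,i-1$ launched at times at most $\min\{t,v\}$. Note that a plan of team $i$ may use $F_i(t,v)$ in round $t+1$. For $j\ge0$ and any integer $d$, let
$$h_i(j,d)=\frac1L\sum_{t\in\cT}H\big(R_{t+j}\given F_i(t,t-d)\big).$$
This is the average uncertainty about the robber's position $j$ rounds ahead, for an observer who learns the plans of the earlier teams with delay $d$. It lies in $[0,\ln n]$, it is nondecreasing in $d$, and $h_i(0,d)=0$. Our measure of progress is
\begin{equation}\label{eq:x}
x_i=\max_{1\le b\le w}\big(h_i(1,b)-h_i(1,b-1)\big),\qquad\text{so that}\qquad 0\le x_i\le\ln n.
\end{equation}

Since $\cT$ is long, these averages are nearly invariant under shifts of time. Let $\theta=1/(8w)$, and observe that $w\ln n/L\le\theta$.

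\begin{lemma}\label{lem:shift}
The following statements hold for $1\le i\le M+1$.
\begin{enumerate}[(i)]
\item If $|a|\le w$, then the average of $H(R_{t+j}\given F_i(t,t-d))$ over $t\in\cT+a$ differs from $h_i(j,d)$ by at most $\theta$.
\item If $0\le j\le j'\le j+w$ and $j+d\le j'+d'$, then $h_i(j,d)\le h_i(j',d')+\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shifting $\cT$ by $a$ replaces $|a|$ of the $L$ terms, and all terms lie in $[0,\ln n]$. This gives (i). For (ii), let $a=j'-j$. Since $t-d'\le t+a-d$, the variable $F_i(t+a,t+a-d)$ determines $F_i(t,t-d')$. Therefore,
$$H\big(R_{t+a+j}\given F_i(t+a,t+a-d)\big)\le H\big(R_{t+j'}\given F_i(t,t-d')\big).$$
Now average over $t\in\cT$ and apply (i).
\end{proof}

\section{Upper bound}\label{up}

A robber who did not react to the recently launched sorties would be hit by them at a certain rate. The actual robber is never hit, and so his moves must depend on their plans. The next lemma quantifies this dependence.

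\begin{lemma}\label{lem:upper}
For $1\le i\le M$ and $\sigma\le s\le S$, we have that
$$K_{i,s}\,p_{i,s}\le\ell_s\,(x_{i+1}+1).$$
\end{lemma}
\begin{proof}
Write $F=F_{i+1}$, $K=K_{i,s}$ and $\ell=\ell_s$. Let $W$ be the list of the plans chosen by teams $1,\ldots,i$, and let $P$ be the joint law of $W$ and $(R_0,\ldots,R_{w+L})$. By (P2), the pair $(R_{t+1},F(t,t))$ is independent of the plans launched after time $t$. Hence, $P$ can be generated by first choosing $W$, and then, for $t=0,1,\ldots,w+L-1$, choosing $R_{t+1}$ from its conditional law given $F(t,t)$.

Define a second law $\widetilde P$ by the same procedure, except that $R_{t+1}$ is chosen from its conditional law under $P$ given $F(t,t-\ell)$. If the value of $F(t,t-\ell)$ has probability zero under $P$, then we take $R_{t+1}=R_t$. The law $\widetilde P$ is positive wherever $P$ is positive, and
\begin{align}
\mathbb E_P\left[\ln\frac{P}{\widetilde P}\right]
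&=\sum_{t=0}^{w+L-1}\Big(H\big(R_{t+1}\given F(t,t-\ell)\big)-H\big(R_{t+1}\given F(t,t)\big)\Big)\notag\\
&\le L\big(h_{i+1}(1,\ell)-h_{i+1}(1,0)\big)+(w+1)\ln n\notag\\
&\le L\,(\ell x_{i+1}+1).\label{eq:KL}
\end{align}
Here we used that each term of the sum lies in $[0,\ln n]$, that $\ell\le w$, and that $(w+1)\ln n\le L$.

For $T\in\cT$, let $q_T$ be the total $\pi_{i,s,T}$-weight of the plans that hit. This is a function of $R_0,\ldots,R_T$ and of the plans of teams $1,\ldots,i-1$. By Lemma~\ref{lem:fixed}, we have $\mathbb E_P[q_T]=p_{i,s,T}$. Let $Z_T=\exp(Kq_T)$ if none of the $K$ chosen plans of type $(i,s,T)$ hits, and let $Z_T=0$ otherwise. Finally, let $Z=\prod_{T\in\cT}Z_T$.

Under $\widetilde P$, the vertices $R_0,\ldots,R_T$ are generated using only plans launched at times at most $T-1-\ell$. The $K$ plans of type $(i,s,T)$ are launched at time $T-\ell$. Thus, if we condition on $R_0,\ldots,R_T$ and on all other plans in $W$, then these $K$ plans are still independent, each with law $\pi_{i,s,T}$. This conditioning determines $q_T$ and every $Z_{T'}$ with $T'<T$, and the conditional expectation of $Z_T$ is
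$$(1-q_T)^K\exp(Kq_T)\le1.$$
Removing the factors of $Z$ one at a time, starting with the last, we obtain $\mathbb E_{\widetilde P}[Z]\le1$.

Under $P$, on the other hand, property (P1) gives $\ln Z=K\sum_{T\in\cT}q_T$, and so $\mathbb E_P[\ln Z]=KLp_{i,s}$. By Jensen's inequality,
$$KLp_{i,s}-\mathbb E_P\left[\ln\frac{P}{\widetilde P}\right]
=\mathbb E_P\left[\ln\frac{Z\widetilde P}{P}\right]\le\ln\mathbb E_{\widetilde P}[Z]\le0.$$
The lemma now follows from~\eqref{eq:KL}.
\end{proof}

\section{Lower bound}\label{lower}

To bound $p_{i,s}$ from below, we design randomized plans for the invisible cop. We need two preliminary lemmas. The first describes a single step backwards along the robber's predicted walk; compare~\cite[Section~3]{erde}.

\begin{lemma}\label{lem:back}
Let $X$ and $Y$ be random vertices which are always equal or adjacent, and let $F$ be a random variable. Define a transition matrix $Q$, depending on $F$, by
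$$Q(x,y)=\prob{Y=y\given X=x,\,F}$$
if $\prob{X=x\given F}>0$, and by $Q(x,x)=1$ otherwise. Every transition of $Q$ is a legal move. Moreover, if $\mu$ is a measure determined by $F$ and $\mu(X)>0$ almost surely, then $(\mu Q)(Y)>0$ almost surely, and
$$\expect{\ln(\mu Q)(Y)}\ge\expect{\ln\mu(X)}+H(X\given F)-H(Y\given F).$$
\end{lemma}
\begin{proof}
The first assertion is clear. For the second, condition on the value of $F$, and let $\alpha$ and $\beta$ be the resulting laws of $X$ and $Y$. Whenever $\beta(y)>0$, Bayes' rule gives
$$\frac{(\mu Q)(y)}{\beta(y)}\ge\sum_{x\colon\alpha(x)>0}\prob{X=x\given Y=y}\,\frac{\mu(x)}{\alpha(x)}>0.$$
By the concavity of the logarithm,
$$\expect{\ln\frac{(\mu Q)(Y)}{\beta(Y)}}\ge\expect{\ln\frac{\mu(X)}{\alpha(X)}}.$$
Averaging over $F$ completes the proof.
\end{proof}

The second lemma is our only use of expansion. It allows a cop to imitate, in one move, any measure that is not too concentrated.

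\begin{lemma}\label{lem:hall}
There is a set $U$ of fewer than $n/\kappa$ vertices with the following property. Let $\nu$ be a measure which vanishes on $U$ and is at most $\kappa/n$ everywhere. Then a cop at a uniformly random vertex can make one random move, after which he is at each vertex $y$ with probability at least $\eta\nu(y)/2$.
\end{lemma}
\begin{proof}
Let $U$ be a largest set satisfying $|U|<2n/\kappa$ and $|N[U]|\le\eta\kappa|U|/2$; it may be empty. Then $|N[U]|<\eta n$, and so $|U|<n/\kappa$, since $G$ is $(\kappa,\eta)$-spreading.

We claim that $|N[A]|/n\ge\eta\nu(A)/2$ for every set $A$. We may assume that $A$ is nonempty and disjoint from $U$. If $|A|\ge n/\kappa$, then $|N[A]|/n\ge\eta$ and we are done. Otherwise $|U\cup A|<2n/\kappa$, and the choice of $U$ implies that $|N[U\cup A]|>\eta\kappa(|U|+|A|)/2$. Hence, $|N[A]|>\eta\kappa|A|/2\ge\eta n\nu(A)/2$, which proves the claim.

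The claim is Hall's condition for a transportation problem with supply $1/n$ at each vertex $x$ and demand $\eta\nu(y)/2$ at each vertex $y$. By the max-flow min-cut theorem, there are numbers $\psi(x,y)\ge0$, vanishing unless $x$ and $y$ are equal or adjacent, with $\sum_y\psi(x,y)\le1/n$ and $\sum_x\psi(x,y)=\eta\nu(y)/2$. A cop at $x$ moves to $y$ with probability $n\psi(x,y)$, and stays still with the remaining probability.
\end{proof}

We now come to the main step of the proof.

\begin{lemma}\label{lem:lower}
For $1\le i\le M$, we have that
$$\sum_{s=\sigma}^S4^{\sigma-s}\,p_{i,s}\ge\frac{\eta\,e^{x_i/2}}{e^{14}\sqrt n}.$$
\end{lemma}
\begin{proof}
Write $h=h_i$, and let $b$ attain the maximum in~\eqref{eq:x}. Define
$$g(j)=h\big(j,\,b-\floor{j/2}\big)\qquad\text{and}\qquad I_s=\ln n-g(2rs).$$
The proof has four steps.

\vspace{0.1in}
\noindent{\bf Step 1}: We choose the length of the backward walk.
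\vspace{0.1in}

Let $z$ be the least positive integer such that
\begin{equation}\label{eq:z}
I_z\le2I_{z+1}+1.
\end{equation}
All $I_s$ lie in $[0,\ln n]$, and for $1\le s<z$ we have $I_s>1$ and $I_{s+1}<I_s/2$. Thus, $z$ exists, and
\begin{equation}\label{eq:decay}
I_s\le2^{1-s}\ln n\quad\text{for }0\le s\le z,\qquad\text{while}\qquad 2^{1-s}\ln n>1\quad\text{for }1\le s<z.
\end{equation}
Since $2^{1-S}\ln n\le1$, it follows that $z\le S$.

\vspace{0.1in}
\noindent{\bf Step 2}: We send a measure backwards along the robber's future walk.
\vspace{0.1in}

Fix $T\in\cT$ and $\delta\in\{0,1\}$. Our aim is to be at $R_{T-\delta}$ at time $T$. Let $t_0=T-rz$, and for $t\le T$ write
$$X_t=R_{2T-\delta-t}\qquad\text{and}\qquad F_t=F_i(t,\,T-b-\delta).$$
Thus, $X_t$ runs backwards along the robber's walk, and ends at $X_T=R_{T-\delta}$. The variable $F_t$ follows the robber up to the present, but it omits every plan launched after time $T-b-\delta$. Note that $F_{t+1}$ determines $F_t$. For $t_0\le t<T$, let $Q_t$ be the matrix given by Lemma~\ref{lem:back} for $(X,Y,F)=(X_t,X_{t+1},F_t)$.

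We define measures $\mu_{t_0},\ldots,\mu_T$, with $\mu_t$ determined by $F_{t-1}$. Let $\mu_{t_0}$ be the conditional law of $X_{t_0}$ given $F_{t_0-r}$. Call the times $T-rs$ with $\sigma\le s<z$ \emph{checkpoints}. If $t$ is not a checkpoint, then let $\mu_{t+1}=\mu_tQ_t$. If $t$ is a checkpoint, then let
$$B_t=U\cup\{x\colon\mu_t(x)>\kappa/n\},$$
where $U$ is given by Lemma~\ref{lem:hall}. Obtain $\hat\mu_t$ from $\mu_t$ by dividing its values on $B_t$ by $4$, and let $\mu_{t+1}=\hat\mu_tQ_t$. Note that $|B_t|\le2n/\kappa$. (The division by $4$ is what will allow us to make only few long sorties.)

We have $\expect{\ln\mu_{t_0}(X_{t_0})}=-H(X_{t_0}\given F_{t_0-r})$, and so repeated use of Lemma~\ref{lem:back} yields
\begin{align}
\expect{\ln\mu_T(X_T)}\ge{}&-H(X_{t_0}\given F_{t_0-r})+\sum_{t=t_0}^{T-1}\Big(H(X_t\given F_t)-H(X_{t+1}\given F_t)\Big)\notag\\
&-\ln4\sum_{\sigma\le s<z}\prob{X_{T-rs}\in B_{T-rs}}.\label{eq:three}
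\end{align}

\vspace{0.1in}
\noindent{\bf Step 3}: We average~\eqref{eq:three} over $T\in\cT$, and add the results for $\delta=0$ and $\delta=1$.
\vspace{0.1in}

We treat the three terms on the right-hand side in turn. The entropy in the first term is $H(R_{t+j}\given F_i(t,t-d))$ with $t=T-r(z+1)$, $j=2rz+r-\delta$ and $j+d=b+rz$. By both parts of Lemma~\ref{lem:shift}, its average is at most $g(2r(z+1))+2\theta$. Hence, the first term contributes at least
\begin{equation}\label{eq:first}
-2g(2r(z+1))-4\theta.
\end{equation}

For the second term, let $t=T-a$ with $1\le a\le rz$, and put $j=2a-\delta$. Then $X_t=R_{t+j}$ and $X_{t+1}=R_{t+j-1}$, while $F_t=F_i(t,t-d)$ with
$$d=b+\delta-a=b-\floor{j/2}.$$
As $a$ and $\delta$ vary, $j$ takes each of the values $1,2,\ldots,2rz$ exactly once. Since $2rz\le2w$, Lemma~\ref{lem:shift}(i) shows that the second term contributes at least
$$\sum_{j=1}^{2rz}\Big(g(j)-h\big(j-1,\,b-\floor{j/2}\big)\Big)-4w\theta.$$
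Now $h$ is nondecreasing in its second argument, so $h(j-1,b-\floor{j/2})\le g(j-1)$ for every $j$. For $j=2$, the choice of $b$ gives the sharper statement
$$h(1,b-1)=h(1,b)-x_i=g(1)-x_i.$$
The sum therefore telescopes with a gain of $x_i$. As $g(0)=0$, the second term contributes at least
\begin{equation}\label{eq:second}
g(2rz)+x_i-4w\theta.
\end{equation}

The third term vanishes unless $\sigma<z\le S$, in which case $\ln\kappa>1$ and $2^{\sigma}\ge2\ln n/\ln\kappa$. Consider a checkpoint $t=T-rs$, and let $\gamma=\prob{X_t\in B_t}$. The set $B_t$ is determined by $F_t$. By first revealing whether $X_t\in B_t$, we find that
$$H(X_t\given F_t)\le\ln2+\gamma\ln(2n/\kappa)+(1-\gamma)\ln n\le\ln n+2\ln2-\gamma\ln\kappa.$$
The left-hand side is $H(R_{t+j}\given F_i(t,t-d))$ with $j=2rs-\delta$ and $j+d=b+rs$. By Lemma~\ref{lem:shift}, its average over $T$ is at least $g(2r(s-1))-2\theta$. Since $2\ln2+2\theta<2$, the average of $\gamma$ is at most
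$$\frac{I_{s-1}+2}{\ln\kappa}\le2^{3-s}\,\frac{\ln n}{\ln\kappa},$$
where we used both parts of~\eqref{eq:decay}. The sum of these bounds over $s\ge\sigma$ is at most $8$. Hence, the third term contributes at least $-16\ln4>-23$.

We add this to~\eqref{eq:first} and~\eqref{eq:second}. By~\eqref{eq:z},
$$g(2rz)-2g(2r(z+1))=-\ln n-I_z+2I_{z+1}\ge-\ln n-1,$$
and also $4\theta+4w\theta\le1$. The total is thus at least $x_i-\ln n-26$. Dividing by $2$ and applying Jensen's inequality, we conclude that
\begin{equation}\label{eq:mass}
\frac1{2L}\sum_{\delta\in\{0,1\}}\sum_{T\in\cT}\expect{\mu_T(X_T)}\ge\frac{e^{x_i/2}}{e^{13}\sqrt n},
\end{equation}
where each summand refers to the construction for its own pair $(T,\delta)$.

\vspace{0.1in}
\noindent{\bf Step 4}: We realize the measure $\mu_T$ by sorties.
\vspace{0.1in}

Fix $T$ and $\delta$ again. At a checkpoint $t=T-rs$, let $\nu_s$ agree with $\mu_t$ outside $B_t$ and vanish on $B_t$. Then $\hat\mu_t\le\nu_s+\mu_t/4$. Let $z'=\max\{z,\sigma\}$, and define
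$$\xi_s=\nu_s\,Q_{T-rs}\cdots Q_{T-1}\quad\text{for }\sigma\le s<z',\qquad\text{and}\qquad\xi_{z'}=\mu_{t_0}\,Q_{t_0}\cdots Q_{T-1}.$$
Applying the inequality $\hat\mu_t\le\nu_s+\mu_t/4$ at each checkpoint, starting with the latest, we obtain
\begin{equation}\label{eq:split}
\mu_T\le\sum_{s=\sigma}^{z'}4^{\sigma-s}\,\xi_s.
\end{equation}
(If $z\le\sigma$, then there are no checkpoints and $\mu_T=\xi_\sigma$.)

For each $s$ with $\sigma\le s\le z'$, we describe a sortie of type $(i,s,T)$ for the invisible cop. He uses random choices which are independent of the game. If $s<z'$, then he walks from $o$ to a uniformly random vertex, and waits there until time $T-rs-1$. He has $2r-1\ge r$ rounds in which to arrive. At that time he knows $\nu_s$, and in the next round he makes the move given by Lemma~\ref{lem:hall}. If $s=z'$, then he instead waits at $o$ until time $t_0-r$, chooses a vertex according to $\mu_{t_0}$, and walks so as to be there at time $t_0$. In both cases, he moves according to $Q_t$ in every remaining round $t+1\le T$.

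Given the robber's walk and the plans of the real cops, this cop is at each vertex $y$ at time $T$ with probability at least $\eta\xi_s(y)/2$. Since $X_T\in\{R_{T-1},R_T\}$, he hits with probability at least $\frac\eta2\expect{\xi_s(X_T)}$. His move in round $t+1$ depends only on $F_t$ and on his own random choices. Once those choices are fixed, he is therefore following a plan of type $(i,s,T)$, and so his probability of hitting is at most $p_{i,s,T}$. By~\eqref{eq:split},
$$\expect{\mu_T(X_T)}\le\frac2\eta\sum_{s=\sigma}^S4^{\sigma-s}\,p_{i,s,T}.$$
Averaging over $T$ and $\delta$, and using~\eqref{eq:mass}, proves the lemma.
\end{proof}

It remains to play the two bounds against each other.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le i\le M$. By Lemma~\ref{lem:upper} and~\eqref{eq:K},
$$\sum_{s=\sigma}^S4^{\sigma-s}\,p_{i,s}\le\frac{\eta\,2^i\,(x_{i+1}+1)}{12e^{15}\sqrt n}\sum_{s\ge\sigma}2^{\sigma-s}=\frac{\eta\,2^i\,(x_{i+1}+1)}{6e^{15}\sqrt n}.$$
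Comparing this with Lemma~\ref{lem:lower}, we obtain
$$x_{i+1}+1\ge6\cdot2^{-i}\,e^{1+x_i/2}.$$
We claim that $x_i\ge2(i-1)$ for $1\le i\le M+1$. This holds for $i=1$. If it holds for some $i\le M$, then
$$x_{i+1}+1\ge6(e/2)^i\ge6(1+i/3)=2i+6,$$
and the claim follows by induction. In particular, $x_{M+1}\ge2M>\ln n$, which contradicts~\eqref{eq:x}.

The standing assumption is therefore false, and the $k$ cops counted in~\eqref{eq:k} can force a capture within $w+L=O(r^2\ln n\,(\ln\ln n)^2)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:expander} and~\ref{thm:radius}]
Every graph is $(1,1)$-spreading, and so Theorem~\ref{thm:main} implies Theorem~\ref{thm:radius}.

Now let $G$ be an $n^\eps$-expander; we may assume that $n\ge3$. Let $m=\ceil{1/\eps}$. Applying the expansion condition $m$ times shows that every ball of radius $m$ has at least $\eps n$ vertices. Vertices spaced $2m+1$ apart along a shortest path are the centres of disjoint such balls, so the diameter of $G$ is less than $(2m+1)/\eps$. Moreover, $G$ is $(\kappa,\eta)$-spreading for $\kappa=n^\eps$ and $\eta=\eps$, and then $\ln n/(1+\ln\kappa)\le1/\eps$. Thus, in the bound on $k$ in Theorem~\ref{thm:main}, every factor other than $\sqrt n$ is bounded in terms of $\eps$.
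\end{proof}

We record two consequences of Theorem~\ref{thm:expander}. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph of order $n$, with $d\ge1$, in which every adjacency eigenvalue but the largest has absolute value at most $\lambda$.

\begin{cor}\label{cor:examples}
Fix $0<\eps\le1/2$, and let $G$ be a graph of order $n$.
\begin{enumerate}[(i)]
\item If some spanning subgraph of $G$ is an $(n,d,\lambda)$-graph with $\lambda\le dn^{-\eps}$, then $c(G)=O(\sqrt n)$.
\item Let $G'$ be obtained from $G$ by adding each missing edge independently with probability $p\ge n^{\eps-1}$. Then $c(G')=O(\sqrt n)$ with probability tending to $1$ as $n\to\infty$.
\end{enumerate}
The implied constants depend only on $\eps$.
\end{cor}
\begin{proof}
In (i), the spanning subgraph is connected, since $\lambda<d$. We may take $\lambda=dn^{-\eps}$. Tanner's inequality~\cite{tanner} states that every set $A$ satisfies
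$$|N[A]|\ge\frac{d^2|A|}{\lambda^2+(d^2-\lambda^2)|A|/n},$$
and the right-hand side is at least $\frac12\min\{n^{2\eps}|A|,n\}$. Hence, $G$ is an $n^\eps$-expander when $n$ is large.

In (ii), suppose that a set $A$ of size $a\ge1$ has $|N[A]|\le\min\{n^{\eps/2}a,n/2\}$ in $G'$. Then there is a set $B\supseteq A$ of at most this size such that no edge joins $A$ to the complement of $B$. There are at most $\exp(2an^{\eps/2}\ln n)$ choices for the pair $(A,B)$, and each has this property with probability at most $(1-p)^{an/2}\le\exp(-an^\eps/2)$. The sum over $a\ge1$ of the products of these bounds tends to $0$. If there is no such set $A$, then $G'$ is connected and is an $n^{\eps/2}$-expander.
\end{proof}

We have not proved Meyniel's conjecture in general, and our bounds are useful only when the radius is small. The factor $(r\sigma)^2$ in~\eqref{eq:k} has two sources: about $r\sigma$ waves of sorties are in progress at any moment, and the robber may spread his reaction to one wave over about $r\sigma$ rounds. A natural next step would be to remove the factor $(\ln\ln n)^2$ from Theorem~\ref{thm:radius}, which would establish the conjecture for all graphs of bounded diameter.

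\end{document}
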